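\documentclass[prb,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Sharp bounds on the Gr\"uneisen parameter of cavitation from coexistence to the spinodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical nucleation theory assigns to a stretched liquid the effective Gr\"uneisen parameter $\Gamma_{eff}=-v_0\Delta p/2E_b$, where $\Delta p$ is the driving pressure and $E_b$ the barrier. We prove that in square-gradient theory this equality becomes the strict bound $|\Gamma_{eff}|<v_0\Delta p/2E_b$ on the whole metastable branch. The proof needs only a condition on the shape of the bulk isotherm, which we verify at all subcritical temperatures for the van der Waals, Redlich--Kwong and Carnahan--Starling fluids and for the regular mixture. It follows that every critical bubble has a positive Tolman length, and that the ratio of the barrier to its classical value falls strictly from one to zero. The main tool is an exact sum rule that compares the bubble with a planar traveling front.
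\end{abstract}

\maketitle

\section{Introduction}

A liquid under negative pressure survives until a vapor bubble of critical size appears. Let $p_l$ be the pressure of the liquid, $p_v$ that of the vapor at the same chemical potential, and $\Delta p=p_v-p_l$. Barbosa \emph{et al.}\ \cite{barbosa} described the sensitivity of the barrier $E_b$ to pressure by an effective Gr\"uneisen parameter, computed at fixed temperature as $\Gamma_{eff}=v_0(dE_b/d\Delta p)^{-1}$, with $v_0$ a reference volume. From the classical barrier they obtained a cubic law:
\begin{equation}
E_{cl}=\frac{16\pi\sigma^3}{3\Delta p^2},\qquad
\Gamma_{cl}=-\frac{3v_0\Delta p^3}{32\pi\sigma^3}=-\frac{v_0\Delta p}{2E_{cl}},
\label{classical}
\end{equation}
where $\sigma$ is the planar surface tension. They concluded that $|\Gamma_{eff}|$ grows strongly as the barrier disappears. Equation~\ref{classical}, however, assumes a thin bubble wall, and this is justified only for $\Delta p\to0$.

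Several results go beyond that limit. The nucleation theorem identifies $-dE_b/d\Delta p$ with the equimolar volume of the bubble \cite{oxtobykashchiev,wilemski}. Near coexistence there are curvature expansions \cite{tolman,fisher,munster,blokhuis}. Near the mean-field spinodal, the barrier vanishes while the nucleus grows without bound \cite{cahn,wilemskili}. The range in between has been studied numerically for particular models \cite{oxtobyevans,shen,iwamatsu} and through interpolation formulas \cite{kashchiev}. It matters in practice, since the first curvature correction does not describe nucleation experiments consistently \cite{bruot}. The closest rigorous result is that of Brown \cite{brown}, who bracketed the analogous vacuum-decay action between two thin-wall expressions. Those bounds do not determine whether $E_b<E_{cl}$, and they do not concern the slope of the barrier, which is what $\Gamma_{eff}$ measures.

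Here we prove an inequality for that slope which holds at every tension and is saturated at coexistence. To our knowledge, neither this inequality nor the resulting monotonicity of $E_b/E_{cl}$ has been proved before, even for the van der Waals fluid.

\section{Cavitation with a diffuse interface}

In this section we recall the square-gradient theory \cite{cahn} and state our results.

\subsection{The isotherm}

Fix the temperature. Let the Helmholtz free energy density $f(\rho)$ be smooth on an open interval of densities, with $f'\to-\infty$ at the lower end and $f'\to+\infty$ at the upper end. Put $q=f''=1/(\rho^2\kappa_T)$, where $\kappa_T$ is the isothermal compressibility. We assume:
\begin{itemize}
\item[(H1)] There is a density $\rho_m$ with $q(\rho_m)<0$, such that $q'<0$ for $\rho<\rho_m$ and $q'>0$ for $\rho>\rho_m$.
\item[(H2)] If $\rho_1<\rho_2$ and $q(\rho_1)=q(\rho_2)$, then $q'(\rho_1)+q'(\rho_2)\le0$.
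\end{itemize}
In words, $q$ has a single well, which is at least as steep on the vapor side as on the liquid side. For $f=Tf_0(\rho)-a\rho^2$, (H2) means that the mean of the two spinodal densities does not decrease on cooling.

The metastable liquid has a density $\rho_l$ between the spinodal value $\rho_s$ and the coexistence value $\rho_0$. Let $\rho_v$ be the vapor density at the same chemical potential, and let $L=\rho_l-\rho_v$. The Gibbs--Duhem relation gives $d\Delta p=-Lq(\rho_l)\,d\rho_l$. In terms of the density deficit $u=\rho_l-\rho$, define
\begin{equation}
W(u)=f(\rho_l-u)-f(\rho_l)+f'(\rho_l)u,\qquad g=-W'.
\label{W}
\end{equation}
Then $W(0)=0$, $W(L)=-\Delta p$, and $W''>0$ at $0$ and at $L$. The function $g$ vanishes at $0$, at $L$ and at one point $u_a$ in between. It is negative on $(0,u_a)$ and has a single positive hump on $(u_a,L)$. By (H1), $W'''$ changes sign from negative to positive at $u_m=\rho_l-\rho_m$. Condition (H2) reads
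\begin{equation}
u_1>u_2,\quad W''(u_1)=W''(u_2)\quad\Longrightarrow\quad W'''(u_1)\ge-W'''(u_2)>0.
\label{skew}
\end{equation}

\subsection{The critical bubble}

The work needed to form a profile $u$ is $\mathcal A+\mathcal B$, where $\mathcal A=\frac K2\int|\nabla u|^2dV$, $\mathcal B=\int W(u)\,dV$, and $K>0$ is a constant. In the derivations we rescale lengths so that $K=1$. A critical bubble is a solution of
\begin{equation}
u''+\frac2r u'+g(u)=0,\qquad u'(0)=0,
\label{bubble}
\end{equation}
with $0<u<L$ and $y\equiv-u'>0$ for $r>0$, and with $u$ and $y$ decaying exponentially. The barrier $E_b$ is the least work of such a bubble. By Refs.~\cite{cgm,bl}, a bubble of least work exists and attains the minimum in
\begin{equation}
E_b=\min\frac{2}{3\sqrt3}\,\frac{\mathcal A^{3/2}}{(-\mathcal B)^{1/2}},
\label{variational}
\end{equation}
taken over $u\in H^1(\mathbb R^3)$ with $0\le u\le L$ and $\mathcal B<0$. Trial profiles that exceed $L$ may also be used, since cutting them off at $L$ lowers both $\mathcal A$ and $\mathcal B$.

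Consider any critical bubble, with work $E$ and central value $u_0$. The function $H=y^2/2-W(u)$ obeys $H'=-2y^2/r$. Hence $H>0$, $W(u_0)<0$ and $u_0>u_a$. Integration by parts gives $\int H\,dV=\frac23\int y^2dV$. Since $E=\int(y^2-H)\,dV$,
\begin{equation}
E=\frac13\int y^2dV=\frac12\int H\,dV.
\label{virial}
\end{equation}
The equimolar volume $V_e$ and radius $R_e$, the radius of tension $R_s$ and the Gibbs surface tension $\sigma_s$ are defined by
\begin{equation}
V_e=\frac{4\pi}{3}R_e^3=\frac1L\int u\,dV,\qquad
E=\frac{2\pi}{3}R_s^3\Delta p=\frac{16\pi\sigma_s^3}{3\Delta p^2}.
\label{radii}
\end{equation}
For a bubble of least work, the nucleation theorem gives
\begin{equation}
\Gamma_{eff}=-v_0/V_e.
\label{gamma}
\end{equation}
We do not assume that this bubble is unique. Section~\ref{ends} shows that $E_b$ is locally Lipschitz and that Eq.~\ref{gamma} holds wherever $E_b$ is differentiable. At any other point, Eq.~\ref{gamma} serves as the definition, with any bubble of least work.

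\subsection{Main result}

\noindent\textbf{Theorem.} \emph{Assume (H1) and (H2). The following hold on the whole range $\rho_s<\rho_l<\rho_0$.}

\emph{(i) Every critical bubble satisfies $\Delta p\,V_e>2E$, i.e., its Tolman length $R_e-R_s$ is positive. In particular,}
\begin{equation}
-\frac{v_0\Delta p}{2E_b}<\Gamma_{eff}<0.
\label{main}
\end{equation}

\emph{(ii) The ratio $E_b/E_{cl}=(\sigma_s/\sigma)^3$ decreases strictly with $\Delta p$, from $1$ at coexistence to $0$ at the spinodal.}

\emph{(iii) With the constant $C$ of Eq.~\ref{C}, which does not depend on $\Delta p$,}
\begin{equation}
|\Gamma_{eff}|<v_0\min\left\{\left(\frac{4\pi\sigma^3}{3}\right)^{1/2}E_b^{-3/2},\ C E_b^{1/3}\right\}.
\label{envelope}
\end{equation}
\emph{Moreover, $\Gamma_{eff}/\Gamma_{cl}\to1$ at coexistence. The constants in Eq.~\ref{main} and in the first entry of Eq.~\ref{envelope} are therefore optimal.}

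The first entry of Eq.~\ref{envelope} is the cubic law of Ref.~\cite{barbosa} written as a function of the barrier. The comparison is thus made at equal barrier, not at equal $\Delta p$.

\section{Simple fluids and binary mixtures}

In this section we check the hypotheses for standard equations of state. For a quartic Landau double well, $q$ is a parabola and both are immediate. For the other models, let $x\in(0,1)$ be the reduced density. Up to a positive factor, $q=1/x+e(x)$, with
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}c}
\hline
Model & $e(x)$ & $j$\\
\hline
Regular mixture, lattice gas & $(1-x)^{-1}-A$ & 1\\
van der Waals & $(1-x)^{-1}+(1-x)^{-2}-A$ & 2\\
Redlich--Kwong & $(1-x)^{-1}+(1-x)^{-2}-A[(1+x)^{-1}+(1+x)^{-2}]$ & 2\\
Carnahan--Starling & $2(1-x)^{-3}+6(1-x)^{-4}-A$ & 4\\
\hline
\end{tabular}
\end{center}
Here $A>0$ measures the attraction relative to $k_BT$, and $j$ is the order of the pole at $x=1$. In each case $e'$ is a positive combination of terms $(1-x)^{-n}$ with $2\le n\le j+1$ and, possibly, $(1+x)^{-n}$ with $n=2,3$. Hence $x^2e'$ increases from $0$ to $\infty$, and $q'=(x^2e'-1)/x^2$ changes sign once. This is (H1) at every subcritical temperature.

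Now let $q(x_1)=q(x_2)$ with $t=x_2/x_1>1$, and denote averages over $[x_1,x_2]$ by a bar. Then $\overline{e'}=1/(x_1x_2)$. Let $q_0$ be $q$ at $A=0$. The attractive part of $q$ is nondecreasing, so $q_0(x_2)\le q_0(x_1)$. The product $x(1-x)^jq_0$ equals $1$ in the first three models and $1+4x+4x^2-4x^3+x^4$ in the last, so it is nondecreasing. Therefore
\[
\left(\frac{1-x_1}{1-x_2}\right)^j\le t.
\]
Since $j+1\le2j$, and since $x^2/(1+x)^3$ is increasing, the end values $\varepsilon_1,\varepsilon_2$ of each term $\varepsilon$ of $e'$ differ by a factor of at most $t^2$. Writing $\varepsilon=\xi^{-n}$ with $\xi=1\pm x$, the inequality of arithmetic and geometric means gives
\[
\bar\varepsilon=\frac1{n-1}\sum_{i=1}^{n-1}\xi_1^{-i}\xi_2^{\,i-n}\ge\sqrt{\varepsilon_1\varepsilon_2}\ge\frac{\varepsilon_1+\varepsilon_2}{t+1/t}.
\]
Summing over the terms, $e'(x_1)+e'(x_2)\le(t+1/t)/(x_1x_2)=x_1^{-2}+x_2^{-2}$. This is (H2).

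The regular mixture is symmetric under $x\to1-x$. The theorem therefore covers both of its metastable regions, with $\Delta p$ read as the difference in grand potential density.

\section{The planar front}

We now introduce the comparison profile. For a bistable function $g$ such as ours, there are a speed $c$ and a profile $U(z)$, unique up to translation, with \cite{fife,aronson}
\begin{equation}
U''+cU'+g(U)=0,\qquad U(-\infty)=L,\quad U(+\infty)=0,\quad Y\equiv-U'>0.
\label{front}
\end{equation}
The front is only an auxiliary object, and nothing is assumed about the dynamics of the fluid. Multiplying Eq.~\ref{front} by $Y$ and integrating gives $c\int Y^2dz=\Delta p$. Thus $c>0$ and
\begin{equation}
k\equiv\frac{\Delta p}{L}=c\,\frac{\int Y^2dz}{\int Y\,dz}.
\label{k}
\end{equation}

\subsection{The front inherits the asymmetry of the isotherm}

Put $\psi=e^{cz/2}Y$ and $\phi=\psi'/\psi$. Differentiating Eq.~\ref{front} yields
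\begin{equation}
\psi''=Q\psi,\qquad Q(z)=W''(U(z))+c^2/4.
\end{equation}
The limits $Q_\pm=Q(\pm\infty)$ exceed $c^2/4$. Both end states are hyperbolic saddles, so $\phi(\pm\infty)=\mp\sqrt{Q_\pm}$, and $Y/U$ has a positive limit at $+\infty$. These exponential tails make the integrals below converge and remove the boundary terms at infinity.

We have $(\psi^2\phi')'=Q'\psi^2$, and $Q'=-W'''(U)Y$ is first negative and then positive. Since $\psi^2\phi'$ vanishes at both ends,
\begin{equation}
\phi'<0.
\label{logconcave}
\end{equation}
Hence $\psi$ and $Y$ are strictly log-concave in $z$. Regarded as a function of $u=U(z)$, the slope $Y$ is concave, because $Y_{uu}=\phi'/Y$. Its maximum is then at most twice its mean over $[0,L]$, and Eq.~\ref{k} gives
\begin{equation}
cY\le2k.
\label{twok}
\end{equation}

For $0<h<\max\psi^2$, let $z_1(h)<z_2(h)$ be the two points where $\psi^2=h$, and use the subscripts $1$ and $2$ for values there. We claim that
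\begin{equation}
D(h)\equiv\psi_1'^2-\psi_2'^2>0.
\label{D}
\end{equation}
The function $D$ tends to zero at both ends of its interval. From $dz_i/dh=1/(2\psi_i\psi_i')$,
\[
D'=Q_1-Q_2,\qquad
D''=-\frac1{2\sqrt h}\left[\frac{W'''(U_1)Y_1}{|\psi_1'|}+\frac{W'''(U_2)Y_2}{|\psi_2'|}\right].
\]
If Eq.~\ref{D} failed, $D$ would have an interior minimum with $D\le0$. At that point $|\psi_1'|\le|\psi_2'|$ and $Q_1=Q_2$, so Eq.~\ref{skew} applies to $U_1>U_2$. Also $Y_1>Y_2$, because $c>0$. These facts give $D''<0$, which is impossible at a minimum. This proves Eq.~\ref{D}.

Two consequences will be used. The midpoint $(z_1+z_2)/2$ decreases with $h$. Also, dividing Eq.~\ref{D} by $h$ and letting $h\to0$ gives $W''(L)\ge W''(0)$.

\subsection{An inequality for skewed profiles}

Let $\chi>0$ be a continuous function that increases strictly to its maximum and then decreases strictly, with $e^{c|z|/2}\chi$ integrable. Suppose that the midpoint $m(h)$ of the interval $\{\chi^2\ge h\}$ is nonincreasing in $h$. We show that $X=e^{-cz/2}\chi$ then satisfies
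\begin{equation}
\int e^{cz}X(k_X-cX)\,dz>0,\qquad k_X\equiv c\,\frac{\int X^2dz}{\int X\,dz}.
\label{moment}
\end{equation}
In terms of $\chi$, the assertion is
\begin{equation}
\int e^{cz/2}\chi\,dz\int e^{-cz}\chi^2dz>\int e^{-cz/2}\chi\,dz\int\chi^2dz.
\label{moment2}
\end{equation}
It is invariant under translations, so we choose the origin such that $\int z\chi^2dz=0$. Jensen's inequality then gives $\int e^{-cz}\chi^2dz>\int\chi^2dz$.

The integral $\int z\chi^2dz$ equals the integral over $h$ of $m(h)$ times the length of the level interval. Hence $m$ vanishes at some level, whose interval we write as $[-t_0,t_0]$. Higher level intervals have midpoints $\le0$, and lower ones have midpoints $\ge0$. Consequently $\chi(t)\le\chi(-t)$ for $0<t<t_0$, and $\chi(t)\ge\chi(-t)$ for $t>t_0$.

The sum $\chi(t)+\chi(-t)$ is at least $2\chi(t_0)$ for $t<t_0$ and at most $2\chi(t_0)$ for $t>t_0$. Therefore
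\[
\omega(t)=\frac{\sinh(ct/2)}{t\,[\chi(t)+\chi(-t)]}
\]
lies below $\omega(t_0)$ for $t<t_0$ and above it for $t>t_0$. We conclude that
\[
\int\sinh(cz/2)\,\chi\,dz=\int_0^\infty\omega(t)\,t\,[\chi(t)^2-\chi(-t)^2]\,dt\ge\omega(t_0)\int z\chi^2dz=0.
\]
Together with Jensen's inequality, this proves Eq.~\ref{moment2}. In particular, Eq.~\ref{moment} holds for $X=Y$, with $k_X=k$.

\section{A sum rule for the volume of the bubble}

In this section we prove part (i), by writing $\Delta p\,V_e-2E$ as the integral of a product of two positive factors.

\subsection{The sum rule}

Let $P(u)=W(u)+ku$. Along the front, define
\begin{equation}
\eta=\tfrac12Y^2-P(U),\qquad J(z)=-\int_z^\infty e^{c\zeta}\eta(\zeta)\,d\zeta.
\end{equation}
Since $Y'=g-cY$, we have
\begin{equation}
\eta'=Y(k-cY),\qquad\eta(\pm\infty)=0.
\label{eta}
\end{equation}
Define two functions of $u=U(z)\in(0,L)$:
\begin{equation}
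F=\frac{J}{e^{cz}Y},\qquad Z=Fg+P.
\end{equation}
They do not depend on the origin of $z$. The relation $(e^{cz}YF)'=e^{cz}\eta$ reads $Fg-Y^2F_u=\eta$, that is, $Z=(F_u+\frac12)Y^2$.

We now evaluate $F$, $Z$ and $Y$ at the value $u(r)$ of a critical bubble. Equation~\ref{bubble} states that $(r^2y)'=r^2g$, so
\[
P-\tfrac12y^2+\frac{1}{r^2}\frac{d}{dr}(r^2yF)=Z-(F_u+\tfrac12)y^2=Z\left(1-\frac{y^2}{Y^2}\right).
\]
The function $F$ is bounded as $u\to0$, because $\eta=O(Y)$ in the exponential tail. The total derivative therefore integrates to zero. Since $P-y^2/2=ku-H$, Eqs.~\ref{virial} and \ref{radii} give
\begin{equation}
\Delta p\,V_e-2E=\int Z(u)\left[1-\frac{y^2}{Y(u)^2}\right]dV.
\label{sumrule}
\end{equation}
It remains to show that $y<Y$ and that $Z>0$.

\subsection{The bubble is less steep than the front}

We use a phase-plane comparison of the kind familiar from the theory of fronts \cite{fife,aronson}. As functions of $u\in(0,u_0)$, the slopes obey $y_u=-g/y+2/r$ and $Y_u=-g/Y+c$. Thus
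\[
\frac{d}{du}[\Lambda(y-Y)]=\Lambda\left(\frac2r-c\right),\qquad
\Lambda=\exp\left(-\int_{u_a}^u\frac{g}{yY}\,du\right).
\]
Since $g$ has the sign of $u-u_a$, we have $0<\Lambda\le1$. Hence $\Lambda(y-Y)\to0$ as $u\to0$. The factor $2/r-c$ increases with $u$ from $-c$ to $+\infty$, so $\Lambda(y-Y)$ first decreases and then increases. It is still negative near $u_0$, where $y\to0$. Therefore $y<Y$ throughout.

\subsection{The weight is positive}

The derivative $P'=k-g$ is positive, negative and positive in turn, and $P(0)=P(L)=0$. Hence there is $u_b\in(u_a,L)$ such that $P>0$ on $(0,u_b)$ and $P<0$ on $(u_b,L)$. We treat three ranges of $u$.

\emph{The range $0<u<u_a$.} Here $W'>0$. The derivative of $P/W'$ has the sign of $\nu=(W'+k)W'-PW''$, which is positive wherever $W''\le0$. The rest of the range is an interval adjacent to $u=0$, on which $W''>0$ and $W'''<0$. There $\nu(0)=0$ and $\nu'=W'W''-PW'''>0$. Thus $P/W'$ is increasing on $(0,u_a)$. Using $-\eta<P$ and $(e^{cz}Y)'=-e^{cz}W'$,
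\[
J(z)<\frac{P(u)}{W'(u)}\int_z^\infty e^{c\zeta}W'(U(\zeta))\,d\zeta=\frac{P(u)}{W'(u)}\,e^{cz}Y(z).
\]
Hence $Z=P-FW'>0$.

\emph{The range $u_a\le u\le u_b$.} Here $g$ and $P$ are nonnegative and not both zero, so it suffices to show that $J>0$. By Eqs.~\ref{eta} and \ref{moment},
\[
cJ(-\infty)=\int e^{cz}Y(k-cY)\,dz>0.
\]
Because $Y$ has a single maximum, $\eta'$ is positive, negative and positive in turn. So $\eta$ is first positive and then negative. Since $J'=e^{cz}\eta$, the function $J$ rises from a positive value and then decreases to zero. It is therefore positive everywhere.

\emph{The range $u_b<u<L$.} We first show that $W''(u)>W''(0)$ in this range. Since $W''(L)\ge W''(0)$, there is $\bar u\in(u_m,L]$ with $W''(\bar u)=W''(0)$. By Eq.~\ref{skew}, the midpoint of the interval $\{W''<w\}$ is nonincreasing in $w$. For $w\le W''(0)$, that midpoint is thus at least $\bar u/2$. Integrating over the levels $w$, and then by parts, we get
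\[
0\le\int_0^{\bar u}\left(u-\frac{\bar u}2\right)[W''(0)-W''(u)]\,du=\frac{\bar u}{2}\,g(\bar u)-\int_0^{\bar u}g\,du.
\]
This excludes $\bar u=L$, for which the right side equals $-\Delta p$. It also shows that the mean of $g$ on $[0,\bar u]$ is at most $g(\bar u)/2$. On $[\bar u,L]$ the function $g$ is concave, so its mean there is at least $g(\bar u)/2$. The first mean is therefore at most the overall mean $k$. This says that $P(\bar u)\ge0$, so $\bar u\le u_b$, as required.

Fix $u\in(u_b,L)$, place the origin so that $U(0)=u$, and write $Y_0=Y(0)$ and $\eta_0=\eta(0)$. For $z\le0$ we have $\phi^2=Q-\phi'>Q_+$. As $\phi(-\infty)>0$, it follows that $\phi(0)>\sqrt{Q_+}>c/2$. In particular, $\gamma=Y'/Y=\phi-c/2$ is positive and decreasing on $z\le0$. Put $\lambda=\gamma(0)$, and replace the vapor tail of the front by an exponential:
\[
X(z)=Y_0e^{\lambda z}\quad(z<0),\qquad X(z)=Y(z)\quad(z\ge0).
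\]
The function $\chi=e^{cz/2}X$ has the same level intervals as $\psi$ above the height $\psi(0)$. Below that height, its logarithmic slope on the left is $\phi(0)>\sqrt{Q_+}$, while on the right its logarithmic slope has modulus less than $\sqrt{Q_+}$. Its midpoints are therefore nonincreasing, and Eq.~\ref{moment} applies to $X$.

Next let $\beta=\int X(k-cX)\,dz=(k-k_X)\int X\,dz$. By Eq.~\ref{eta}, $\eta'=(kY-cY^2/2)'/\gamma$ for $z\le0$. An integration by parts and Eq.~\ref{twok} give
\begin{equation}
\beta=\frac{kY_0-cY_0^2/2}{\lambda}-\eta_0=\int_{-\infty}^0\left(kY-\frac c2Y^2\right)\left(\frac1\gamma\right)'dz\ge0.
\label{beta}
\end{equation}
We also have $(\lambda+c)\int e^{cz}X\,dz\ge\lambda\int X\,dz$. Indeed, the region $z<0$ contributes $Y_0$ to each side, and for $z>0$ the inequality holds pointwise. Equation~\ref{moment} now yields
\begin{equation}
I\equiv\int e^{cz}X(k-cX)\,dz>(k-k_X)\int e^{cz}X\,dz\ge\frac{\lambda\beta}{\lambda+c}.
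\label{I}
\end{equation}
Finally,
\[
cJ(0)=\eta_0+\int_0^\infty e^{cz}\eta'\,dz=\eta_0+I-\frac{kY_0}{\lambda+c}+\frac{cY_0^2}{2\lambda+c}.
\]
Since $g(u)=(\lambda+c)Y_0$, we have $Z=(\lambda+c)J(0)+Y_0^2/2-\eta_0$. With Eqs.~\ref{beta} and \ref{I}, this gives
\begin{equation}
cZ=(\lambda+c)I-\lambda\beta+\frac{c(\lambda+c)}{2\lambda+c}\,Y_0^2>0.
\end{equation}

Thus $Z>0$ on all of $(0,L)$. The right side of Eq.~\ref{sumrule} is positive, and part (i) is proved.

\section{From coexistence to the spinodal}\label{ends}

In this section we deduce parts (ii) and (iii).

\subsection{Limits of the barrier}

We need the three-dimensional form of Brown's bounds \cite{brown},
\begin{equation}
\int_0^L\sqrt{2\max(W,0)}\,du\le\sigma_s\le\int_0^L\sqrt{2(W+\Delta p)}\,du,
\label{brown}
\end{equation}
and give a short derivation. From Eq.~\ref{virial}, $E_b=\frac{4\pi}3\int_0^{u_0}r^2y\,du$, while $\Delta p>H(0)=2\int_0^{u_0}(y/r)\,du$. H\"older's inequality gives
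\[
\left(\int_0^{u_0}y\,du\right)^3\le\int_0^{u_0}r^2y\,du\left(\int_0^{u_0}\frac yr\,du\right)^2\le\sigma_s^3.
\]
Since $y^2\ge2W$, and $W<0$ on $[u_0,L]$, the lower bound follows.

For the upper bound, take the trial profile $U(r-R)$. The combination $\mathcal A+3\mathcal B$ is positive for $R\to-\infty$ and negative for $R\to+\infty$, so it vanishes at some $R$. There the quotient in Eq.~\ref{variational} equals $\mathcal A+\mathcal B$. Using $Y^2/2-W=c\int_z^\infty Y^2d\zeta$,
\[
E_b\le\int_0^\infty Y(r-R)^2\left(4\pi r^2-\frac{4\pi}3cr^3\right)dr\le\frac{16\pi}{3c^2}\int Y^2dz.
\]
As $c\int Y^2dz=\Delta p$, this means $\sigma_s\le\int_0^LY\,du$. The upper bound follows from $Y^2\le2(W+\Delta p)$.

Both sides of Eq.~\ref{brown} tend to $\sigma$ as $\Delta p\to0$, so $E_b/E_{cl}\to1$ at coexistence. They also show that $E_b$ is locally bounded away from zero and infinity.

At the spinodal, $W=-q'(\rho_s)u^3/6+O(u^4)$ with $q'(\rho_s)>0$. Insert in Eq.~\ref{variational} a fixed, nonnegative, compactly supported profile multiplied by a small number $t$. This gives $\limsup_{\rho_l\to\rho_s}E_b=O(t^{3/2})$. Letting $t\to0$, we recover the known limit $E_b\to0$ \cite{cahn}, whereas $E_{cl}$ stays positive.

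\subsection{Monotonicity}

Change $\rho_l$ by $\delta$, so that $\Delta p$ changes by $\epsilon=-Lq(\rho_l)\delta+O(\delta^2)$. By Eq.~\ref{W}, $W$ changes by $\delta[g(u)+q(\rho_l)u]+O(\delta^2u^2)$. Use a least-work bubble of the original state as a trial profile in the new one. Initially it has $\mathcal B=-E_b/2$ by Eq.~\ref{virial}, and $\int g\,dV=0$ by Eq.~\ref{bubble}. Equation~\ref{variational} therefore gives
\begin{equation}
\frac{E_b(\Delta p)^2}{E_b(\Delta p+\epsilon)^2}\ge1+\frac{2V_e}{E_b(\Delta p)}\,\epsilon\,[1+O(\epsilon)],
\label{support}
\end{equation}
for either sign of $\epsilon$. The error term is uniform as long as $\rho_l$ stays away from $\rho_s$.

A fixed small $\epsilon>0$ shows that $V_e$ is locally bounded. Applying Eq.~\ref{support} in both directions then shows that $E_b$ is locally Lipschitz, and that $dE_b/d\Delta p=-V_e$ wherever the derivative exists. This is Eq.~\ref{gamma}. By part (i),
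\begin{equation}
\frac{d}{d\Delta p}\ln\frac{E_b}{E_{cl}}=\frac2{\Delta p}-\frac{V_e}{E_b}<0
\end{equation}
almost everywhere. Together with the two limits above, this proves part (ii).

\subsection{Bounds on the Gr\"uneisen parameter}

By part (ii), $\Delta p<(16\pi\sigma^3/3E_b)^{1/2}$. Inserting this in Eq.~\ref{main} gives the first entry of Eq.~\ref{envelope}.

For the second entry, let $M$ be the maximum of $q'$ on $[\rho_m,\rho_0]$. Since $g(0)=0$, $g'(0)<0$ and $g''\le M$, we have $g<Mu^2/2$. Multiply Eq.~\ref{bubble} by $u$ and integrate. H\"older's inequality and the Sobolev inequality $\|\nabla u\|_2^2\ge C_S\|u\|_6^2$, with $C_S=3(\pi/2)^{4/3}$, give
\[
3E_b=\int ug\,dV<\frac M2\int u^3dV\le\frac M2(LV_e)^{3/5}\left(\frac{3E_b}{C_S}\right)^{6/5}.
\]
Let $L_{max}$ be the supremum of $L$ on the metastable branch. Restoring $K$, we obtain $1/V_e<CE_b^{1/3}$ with
\begin{equation}
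C=\frac{L_{max}}{K^2C_S^2}\left(\frac{3M^5}{32}\right)^{1/3}.
\label{C}
\end{equation}
This is a version, valid on the whole branch, of the known divergence of the nucleus at the spinodal \cite{cahn,wilemskili}.

Lastly, set $\epsilon=\theta\Delta p$ in Eq.~\ref{support}, with $\theta>0$ fixed, and let $\Delta p\to0$. Since $E_b/E_{cl}\to1$,
\[
(1+\theta)^4\ge1+4\theta\limsup_{\Delta p\to0}\frac{\Delta p\,V_e}{2E_b}.
\]
Letting $\theta\to0$ and using part (i), we find $\Delta p\,V_e/2E_b\to1$. Hence $\Gamma_{eff}/\Gamma_{cl}\to1$, which completes the proof of the theorem.

\section{Conclusions}

We have extended the link between $\Gamma_{eff}$ and nucleation from the thin-wall limit to the entire metastable branch. At a given barrier, the cubic law of Ref.~\cite{barbosa} is a strict upper bound on $|\Gamma_{eff}|$, and it is asymptotically exact at coexistence. The enhancement that it predicts for a vanishing barrier does not survive a diffuse interface: $\Gamma_{eff}$ is bounded, and it tends to zero with $E_b$.

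The inequality also has direct uses. Classical theory always overestimates the tension needed to lower the barrier to a given value. A barrier known at one tension $\Delta p_1$ gives $E_b(\Delta p)<E_b(\Delta p_1)(\Delta p_1/\Delta p)^2$ at every larger tension, and the reverse inequality at every smaller one, without knowledge of $\sigma$ or $K$.

These statements concern mean-field theory with a constant gradient coefficient. Nonlocal functionals and fluctuation corrections are not covered. Some condition such as (H2) is needed: exchanging liquid and vapor reverses it, and large van der Waals droplets are known to have a negative Tolman length \cite{fisher,anisimov}.

\end{document}
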